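\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{tikz}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}

\title[Touching circles and arborescent links]{Touching circles and the bridge number \\ of arborescent links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We give a short, elementary proof of the meridional rank conjecture for arborescent links with many twigs, a theorem of Baader, Blair, Kjuchukova and Misev. The link is assembled from touching circles, each of which contributes one local maximum and one dimension of a reflection representation. The argument extends to all plane trees with weights different from $0,\pm 1$.
\end{abstract}

\maketitle

\thispagestyle{empty}

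\section{Introduction}

A plane tree $T$ with integer weights on its vertices describes a surface: take a closed band for each vertex, with as many half-twists as the weight prescribes, and plumb the bands of adjacent vertices. The boundary of this surface is the arborescent link $L(T)$; see~\cite{BS,Ga}.

The bridge number $\beta(L)$ of a link $L \subset \R^3$ is the least number of local maxima of the height on a link isotopic to $L$. The meridional rank $\mu(L)$ is the least number of meridians that generate $\pi_1(\R^3 \setminus L)$. The meridians at the maxima generate, so $\mu(L) \leq \beta(L)$, and Cappell and Shaneson asked whether equality always holds~\cite[Problem~1.11]{Ki}. Among arborescent links, this meridional rank conjecture is known for Montesinos links~\cite{BZ}, for links of meridional rank three~\cite{BJW}, and for trees with non-zero even weights whose branching points lie at even distances~\cite{BBK}.

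Let $m(T)$ be the largest number of components of $L(T)$ as the weights vary. We give new proofs of two theorems of Baader, Blair, Kjuchukova and Misev, the second of which is their main result.

\begin{theorem}[\cite{BBKM}] \label{bound}
Every weighted plane tree $T$ satisfies
$$\beta(L(T)) \leq m(T).$$
\end{theorem}

A twig is a path that runs from a branching point to a leaf through vertices of valency two. The tree $T$ has many twigs if it consists of a subtree $T'$ and at least three twigs at each vertex of $T'$.

\begin{theorem}[\cite{BBKM}] \label{main}
If $T$ has many twigs and no weight is $0$ or $\pm 1$, then
$$\mu(L(T))=\beta(L(T))=m(T).$$
\end{theorem}

One further paragraph removes the condition on the shape of the tree. To our knowledge, this extension is new.

\begin{theorem} \label{all}
The equalities of Theorem~\ref{main} hold for every plane tree with no weight equal to $0$ or $\pm 1$.
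\end{theorem}

The proof in~\cite{BBKM} passes through the flattening number of $T$ and rests on two outside results: the determination of the reflection rank of Coxeter groups, and the equality of the bridge and Wirtinger numbers~\cite{BKVV}. We use none of these. Our starting point is that the standard diagram of $L(T)$ arises from a system of $n$ circles, each touching the earlier ones at most twice, by inserting rational tangles at the contact points. In the next section we give each circle a basis vector and obtain
$$n \leq \mu(L(T)).$$
In the last section we put the maximum and the minimum of each circle at its contact points. The tangles can then be inserted for free, so
$$\beta(L(T)) \leq n.$$
For suitable weights the circles become the components of the link, which gives $m(T)=n$.

Several ingredients are borrowed. Building a tree from stars, moving twists by flypes and choosing weights to produce many components are all in~\cite{BBKM}, and for trees with many twigs our circles correspond to the Coxeter generators found there. Sending meridians to reflections goes back to~\cite{Br,BBK}, and our bilinear form imitates the geometric representation of a Coxeter group. The dimension count in Proposition~\ref{rank} is Cornwell's~\cite[Theorem~1.1]{Cor}. Lemma~\ref{path} is a version of the Fox colouring of rational tangles~\cite{KL}. Height functions on a fixed diagram also underlie~\cite{BKVV}.

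\section{Reflection representations for arborescent links}

We first recall the standard diagram $D(T)$ of $L(T)$. Choose a root of~$T$. The band of a vertex $v$ of weight $w$ appears as a four-ended tangle $R_v$, the \emph{row} of $v$. It is the horizontal sum of a horizontal twist region with $w$ crossings and of the rows of the children of $v$, each rotated by a quarter turn. A crossing counts as positive if its overpass runs from lower left to upper right. To obtain $D(T)$, join the two upper ends of the row of the root, and likewise the two lower ends. We allow any order of the summands and either sense for each quarter turn, so the plane embedding of $T$ plays no role. We let $D(\emptyset)$ be a circle.

A \emph{star} consists of a centre and $t \geq 2$ disjoint paths, its \emph{legs}, each joined to the centre at one end. We build trees by starting with a star, rooted at its centre, and repeatedly joining the centre of a new star to an existing vertex. If the stars have $t_1,\ldots,t_s$ legs, we set
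$$n=1+(t_1-1)+\cdots+(t_s-1).$$
A tree with many twigs is built in this way with all $t_i \geq 3$: the centres are the vertices of $T'$.

In fact, every tree with at least three vertices is built from stars. If it has at most one branching point, it is a star. Otherwise, an outermost branching point is the centre of a star whose removal leaves a tree with at least three vertices. We disregard trees with one or two vertices. They have $m(T)=2$ and give links with at most two bridges, non-trivial if no weight is $0$ or $\pm 1$, so the theorems are immediate for them.

\begin{lemma} \label{chain}
Let $v$ be a vertex with $t \geq 2$ children in a rooted tree $\overline{T}$, and let $T$ be obtained by deleting $v$ and its descendants. Write $R_v=P_1+\cdots+P_t$, where the $P_i$ are the rotated rows of the children, one of them taken together with the twist region of $v$. Then $D(\overline{T})$ is obtained by drawing a chain of $t-1$ touching circles between two points of $D(T)$, and inserting $P_1,\ldots,P_t$ at the contact points $p_1,\ldots,p_t$, as in Figure~\ref{figchain}.
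\end{lemma}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[thick,scale=0.95]
\draw (-0.7,0.7) arc (90:-90:0.7);
\draw (0.7,0) circle (0.7);
\draw (2.1,0) circle (0.7);
\draw (3.5,0.7) arc (90:270:0.7);
\foreach \k/\x in {1/0,2/1.4,3/2.8}
  {\fill (\x,0) circle (2pt); \node at (\x,-0.95) {$p_{\k}$};}
\node at (4.6,0) {$\longrightarrow$};
\draw (5.6,0.3) -- (10.2,0.3);
\draw (5.6,-0.3) -- (10.2,-0.3);
\foreach \k/\x in {1/6.5,2/7.9,3/9.3}
  {\node[draw,fill=white,minimum size=8mm] at (\x,0) {$P_{\k}$};}
\end{tikzpicture}
\caption{A chain with $t=3$; the outer arcs lie in $D(T)$}
\label{figchain}
\end{center}
\end{figure}

\begin{proof}
Replace each $P_i$ by the tangle $)($. This turns $R_v$ into two arcs with $t-1$ circles between them. If $v$ has a parent, the quarter turn makes these arcs two horizontal strands in the row of the parent. If $v$ is the root, they close up to a circle. In both cases we are left with $D(T)$ and the chain.
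\end{proof}

Let $V$ be a real vector space with a symmetric bilinear form, possibly indefinite or degenerate. A vector $a$ with $\langle a,a \rangle=1$ is called a unit vector. It defines a reflection $r_a(x)=x-2\langle x,a \rangle a$, which is an isometry of order two, and $g r_a g^{-1}=r_{g(a)}$ for every isometry $g$. A \emph{labelling} of a diagram assigns to each arc a unit vector, up to sign, so that $c=\pm r_a(b)$ whenever $b$ and $c$ meet underneath $a$. Its \emph{rank} is the dimension of the span of the labels.

\begin{proposition} \label{rank}
If a diagram of $L$ has a labelling of rank $k$, then $\mu(L) \geq k$.
\end{proposition}

\begin{proof}
By the Wirtinger presentation, the labelling defines a representation of the link group that sends every meridian to a reflection. Its image $G$ is therefore generated by $\mu(L)$ reflections $r_{a_i}$. Let $W$ be the span of the $a_i$. Each $r_{a_i}$ preserves $W$ and acts trivially on $V/W$, hence so does $G$. For a label $a$ we have $r_a \in G$, so $2a=a-r_a(a) \in W$. Thus $k \leq \dim W \leq \mu(L)$.
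\end{proof}

\begin{lemma} \label{path}
Consider a path with no weight $0$ or $\pm 1$, rooted at any vertex~$v$. There is an angle $\theta \notin \pi\Z$ such that, for all unit vectors $a,b$ with $\langle a,b \rangle=\cos\theta$, the row $R_v$ has a labelling in the span of $a$ and $b$ with upper ends $a$ and lower ends $b$. In each row of the path, the two strands on either side of any summand have linearly independent labels.
\end{lemma}

\begin{proof}
Number the vertices $1,\ldots,r$ along the path, and let $w_i$ be their weights. Put $\theta_0=0$, $\theta_1=1$ and
$$\theta_{i+1}=w_i\theta_i-\theta_{i-1}.$$
Since $|w_i| \geq 2$, the sequence $|\theta_i|$ is strictly increasing. Rescale it so that $\theta_{r+1}=\pi$. Modulo $\pi$, the angles $\theta_1,\ldots,\theta_r$ are then non-zero, and $w_i\theta_i$ is the sum of the $\theta_j$ over the neighbours $j$ of $i$. Set $\theta=\theta_v$.

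The span of $a$ and $b$ is a Euclidean plane, in which we record a label by its angle modulo $\pi$, with $a$ at $0$ and $b$ at $\theta$. The condition at a crossing becomes Fox's rule: the angles of the two underpasses add up to twice that of the overpass. It is preserved if we translate or negate all angles. Say that a tangle has type $(x,y)$ if it has a labelling in which the angles of the ends increase by $x$ from left to right and by $y$ from top to bottom. Then:
\begin{itemize}
\item a horizontal sum of types $(x,y)$ and $(x',y)$ has type $(x+x',y)$;
\item a twist region with $w$ crossings has type $(wy,y)$, for every $y$;
\item a quarter turn changes type $(x,y)$ into type $(-y,x)$.
\end{itemize}
By induction from the leaves, $R_i$ has type $(w_i\theta_i-\sum_j\theta_j,\ \theta_i)$, where $j$ runs over the children of $i$. Indeed, if $i$ has parent $k$, this type is $(\theta_k,\theta_i)$, and the quarter turn makes it $(-\theta_i,\theta_k)$. At the root we get type $(0,\theta)$, as required. The two strands of $R_i$ differ by $\theta_i \notin \pi\Z$, so their labels are independent.
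\end{proof}

\begin{lemma} \label{extend}
In Lemma~\ref{chain}, suppose that each child of $v$ forms, with its descendants, a path with no weight $0$ or $\pm 1$. Let $D(T)$ have a labelling of rank $k$, with labels $e_0$ at $p_1$ and $e_t$ at $p_t$. If $t \geq 3$, or if $e_0$ and $e_t$ are linearly independent, then it extends to a labelling of $D(\overline{T})$ of rank $k+t-1$.
\end{lemma}

\begin{proof}
Let $\alpha_i$ be the angle that Lemma~\ref{path} gives for the $i$-th child. Adjoin new basis vectors $e_1,\ldots,e_{t-1}$ to $V$, and extend the form so that they are unit vectors with
$$\langle e_{i-1},e_i \rangle=\cos\alpha_i \qquad (1 \leq i \leq t).$$
This is possible because we may freely choose the products among the new vectors, as well as the linear forms they induce on $V$. If $t \geq 3$, each of these forms is prescribed on at most one vector, which is non-zero. If $t=2$, the only form is prescribed on two independent vectors. Now label the $i$-th circle by $e_i$ and fill in the $P_i$ by Lemma~\ref{path}. The twist region of $v$ lies on two strands with the same label, and carries that label throughout.
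\end{proof}

Let $T$ be as in Theorem~\ref{main}. Start from a labelling of rank one of the circle $D(\emptyset)$ and add the stars one by one. Each has at least three legs, so Lemma~\ref{extend} and Proposition~\ref{rank} give
\begin{equation} \label{lower}
\mu(L(T)) \geq n.
\end{equation}

The next statement is needed only for Theorem~\ref{all}.

\begin{proposition} \label{general}
Inequality~\eqref{lower} holds for every tree built from stars with no weight $0$ or $\pm 1$.
\end{proposition}

\begin{proof}
Working outwards from the root, call a star \emph{flat} if it has exactly two legs and either contains the root or is attached to the centre of a star that is not flat. A flat star is a path. We add each non-flat star in a single step together with the flat stars attached to its centre. Each of these raises the number $t$ in Lemma~\ref{extend} by one, which is also its contribution to $n$. If the star of the root is flat, we begin with its labelling of rank two from Lemma~\ref{path}. It remains to check the steps with $t=2$. The star added in such a step has two legs but is not flat, so it is attached to a vertex of a leg or to the centre of a flat star. The row of that vertex was labelled by Lemma~\ref{path}, and later steps have kept the labels of its two strands. Hence $e_0$ and $e_2$ are independent, and Lemma~\ref{extend} applies.
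\end{proof}

\section{Height functions and bridge number of arborescent links}

A \emph{height function} on a diagram is a continuous, piecewise strictly monotone function on its curves that is larger on the overpass than on the underpass at each crossing. Its graph is a link with the given diagram. Its number of local maxima is therefore an upper bound for the bridge number.

We will use some freedom in the choice of $D(T)$. A flype carries a crossing of the twist region of $v$ past a neighbouring summand of $R_v$, and turns that summand over. A row turned over about either axis is again a row for the same weighted tree: its twist region is unchanged, the rows of the children are turned over, and the order of the summands is at most reversed. So we may move the twist region of $v$ to any place in its row. This preserves the link type, the order of the children of $v$, and the diagram outside $R_v$. We do so once for each vertex, parents before children, so that no choice disturbs an earlier one.

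\begin{proposition} \label{upper}
If $T$ is built from stars, then $\beta(L(T)) \leq n$ for all weights.
\end{proposition}

\begin{proof}
Draw the chains of Lemma~\ref{chain} one circle at a time, always including the twist region of the centre in $P_1$. This builds $D(T)$ from a circle in $n-1$ steps. Each step adds a circle that touches the current diagram in one or two points, and then inserts the tangles $P_i$ at these points, in order. The first circle has a height function with one maximum. We show that each step adds just one more.

After sliding the contact points slightly, we may assume that they are not extrema of the current height function and, if there are two, that their heights differ. Give the new circle a height function with a single maximum and a single minimum, which agrees with the old one at the contact points and \emph{has an extremum at each of them}. This is the additional maximum. Of the four arcs leaving a contact point $p$, three now descend and one ascends, or the other way round. We treat the first case; the second is symmetric.

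The tangle to be inserted at $p$ consists of nested twist regions around a tangle without crossings: that of the centre, in the case of $P_1$, and then those of one leg. We insert them from the outside in, each closer to $p$ than the last; see Figure~\ref{figtwist}. Each twist region may be placed on the left or on the right of what remains to be inserted in its row, that is, on either of two complementary pairs of arcs at $p$. One of these pairs consists of two descending arcs, and we choose it. Two descending arcs can be twisted around each other any number of times, in either sense, and still descend. So no extremum appears, and three arcs still descend from $p$.

Finally, we resolve $p$ into two disjoint arcs. In either resolution one arc is monotone and the other has a single maximum, which takes the place of the maximum of the circle.
\end{proof}

\begin{figure}[ht]
\begin{center}
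\begin{tikzpicture}[thick,scale=0.9]
\foreach \s in {0,4}
  {\begin{scope}[xshift=\s cm]
   \draw (0,0.7) -- (0,-2.1);
   \draw (-0.7,-2.1) -- (-0.7,-0.7) arc (180:0:0.7) -- (0.7,-2.1);
   \fill (0,0) circle (2pt);
   \node at (0.3,0.3) {$p$};
   \node at (2,-0.8) {$\longrightarrow$};
   \end{scope}}
\begin{scope}[xshift=8cm]
\draw (0,0.7) to[out=-90,in=90] (-0.7,-0.5) -- (-0.7,-2.1);
\draw (0,-2.1) -- (0,-0.4) arc (180:0:0.35) -- (0.7,-2.1);
\end{scope}
\foreach \s in {4,8}
  {\begin{scope}[xshift=\s cm]
   \draw[fill=white] (-0.85,-1.15) rectangle (0.15,-0.75);
   \draw[fill=white] (-0.15,-1.85) rectangle (0.85,-1.45);
   \end{scope}}
\end{tikzpicture}
\caption{A contact point seen from the side; boxes are twist regions}
\label{figtwist}
\end{center}
\end{figure}

\begin{proposition} \label{components}
If $T$ is built from stars, then $m(T)=n$.
\end{proposition}

\begin{proof}
Every component has a maximum, so $m(T) \leq n$ by Proposition~\ref{upper}. Conversely, give weight $1$ to the last two vertices of each leg with an even number of vertices, and weight $0$ to all other vertices. An odd leg yields two horizontal strands rotated by an odd number of quarter turns, that is, the tangle $)($. The last two vertices of an even leg yield a row of two crossings, which connects its ends as a single vertex of weight $0$ does. Thus every $P_i$ consists of two arcs that connect its ends as $)($ does, and the $n$ circles give $n$ components.
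\end{proof}

Propositions~\ref{upper} and~\ref{components} prove Theorem~\ref{bound}. Together with~\eqref{lower}, they give
$$n \leq \mu(L(T)) \leq \beta(L(T)) \leq n=m(T),$$
which proves Theorem~\ref{main} and, by Proposition~\ref{general}, Theorem~\ref{all}.

\end{document}
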